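\documentclass[12pt,a4paper]{amsart}

\title{Linear recurrences and the Boolean regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[vmargin=3.0cm,hmargin=3.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Giansiracusa and
Manaker on the Boolean regular representation of a finite group. Its one deep
assertion is equivalent to Chebotarev's theorem on roots of unity, which the
original proof quotes. We prove that assertion directly. A subrepresentation
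of $\C[\Z_p]$ is the solution space of a linear recurrence, and suitable
initial values give it a basis that reduces modulo $p$ to a Vandermonde matrix.
\end{abstract}

\maketitle

\section{Introduction}

In the tropical representation theory introduced by Giansiracusa and Manaker
\cite{GM} and developed in \cite{MP,JMT}, invariant tropical linear spaces take
the place of invariant subspaces. Over the Boolean semifield $\B=\{0,1\}$, a
tropical subrepresentation of the regular representation $\B[G]$ amounts to a
matroid on $G$ that is preserved by left translation. It is \emph{realizable}
when it is the matroid of a subrepresentation of $\C[G]$. The main theorem of
\cite{GM} relates these matroids and their realizability to the structure of
$G$. Our aim is to prove it from the basics of linear algebra and matroid
theory, together with Eisenstein's criterion.

\subsection{Summary of results}

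Write $\Z_n$ for the cyclic group of order $n$, and $U_{d,G}$ for the uniform
matroid, whose bases are all the $d$-element subsets of $G$. The following is
the second theorem in the introduction of \cite{GM}. (The first one sets up the
formalism over general semifields, and we do not use it.)

\begin{thmx}\label{thm:main}
The tropical subrepresentations of $\B[G]$, for $G$ a finite group, have the
following properties.
\begin{enumerate}
\item They include $U_{d,G}$ whenever $1\le d\le |G|$.
\item In dimensions $1$ and $|G|-1$ the uniform matroid is the only one, and it
is realizable.
\item For $G$ abelian and nontrivial, $U_{2,G}$ is realizable exactly when $G$
is cyclic.
\item For $G=\Z_p$ with $p$ prime, each dimension $1\le d\le p$ has exactly one
realizable subrepresentation, namely $U_{d,G}$.
\item For $G=\Z_p$ with $p$ prime, $U_{2,G}$ is the only one of dimension two.
\end{enumerate}
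\end{thmx}

Items (1)--(3) already have short proofs in \cite{GM}, which we follow with
small economies. Item (5) is proved there under a hypothesis on the order of
$2$ modulo $p$, using the supplements to quadratic reciprocity. Marcus and
Phillips \cite[Corollary 3.7]{MP} removed the hypothesis, and Jun, Mincheva and
Tolliver \cite[\S3.1]{JMT} simplified their argument by considering parallel
classes. Our proof of (5) is a condensed form of the latter.

The difficulty, and our contribution, lie in item (4). In \cite{GM} it is
deduced from Chebotarev's theorem: if $\zeta$ is a primitive $p$-th root of
unity, then no minor of $(\zeta^{ij})_{i,j\in\Z_p}$ vanishes. The two
statements are reformulations of each other (Remark \ref{rem:cheb}), so that
citation carries all the work. Chebotarev's theorem has been proved by $p$-adic
expansion (see \cite{SL}), by evaluating a quotient of generalized Vandermonde
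determinants \cite{EI}, and by repeated differentiation \cite{Tao}; see
\cite{EK} for a recent proof. The simplest proof we know is due to Frenkel
\cite{Fre} and, independently, to Goldstein, Guralnick and Isaacs
\cite[\S6]{GGI}; see also \cite[\S4]{EKL}. In Frenkel's version it has three
steps:
\begin{enumerate}
\item[(a)] there is a homomorphism $\Z[\zeta]\to\F_p$, and its kernel is
generated by $1-\zeta$;
\item[(b)] by induction on the degree, a nonzero polynomial over $\F_p$ of
degree less than $p$ has more terms than its multiplicity at any nonzero root;
\item[(c)] by (a) and (b), the coefficients of a linear dependence over
$\Z[\zeta]$ can be divided by $1-\zeta$ indefinitely, so they vanish by
infinite descent.
\end{enumerate}
We keep only the first half of (a). Instead of reducing a hypothetical
dependence, which may reduce to zero, we reduce an explicit basis of the
subrepresentation and obtain the matrix $(j^k)$. This leaves nothing to divide
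by, and the ordinary Vandermonde determinant replaces (b).

Several ingredients are old. Working at the prime $1-\zeta$ goes back to
Chebotarev, and the congruence $\prod_{i\in I}(x-\zeta^i)\equiv(x-1)^{|I|}$ is
also the starting point of \cite{Fre}. Coding theorists routinely describe a
cyclic code by a recurrence, and they know that cyclic codes of length $p$ over
$\F_p$ are extended Reed--Solomon codes \cite{RS}. To our recollection, the idea
of reducing a whole cyclic code from the cyclotomic field to $\F_p$ occurs in
work of Assmus and Mattson \cite{AM}. The step we have not seen elsewhere is to
choose the basis by its initial values, so that both its integrality and its
reduction can be read off from the recurrence.

\section{Boolean representations}

This section only translates the definitions into the language of matroids, for
which our reference is \cite{Oxl}. Throughout, $G$ is a finite group.

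\subsection{Invariant matroids}

We identify $\B[G]$ with the set of subsets of $G$, where addition is union and
$G$ acts by left translation. The \emph{tropical linear space} $T_M$ of a
matroid $M$ on $G$ consists of the unions of cocircuits of $M$, and its
\emph{dimension} is the rank of $M$. It is a \emph{tropical subrepresentation}
if it is $G$-invariant. The cocircuits determine $M$ and are the minimal
nonempty members of $T_M$. Hence $T_M$ is invariant exactly when $M$ is, that
is, when translates of bases are bases. From now on we identify $T_M$ with $M$.

\subsection{Realizability}

We view $\C[G]$ as the space of functions $G\to\C$, with
$(g\cdot f)(x)=f(g^{-1}x)$. A subspace $L$ with basis $f_0,\ldots,f_{d-1}$ has a
matroid $M(L)$, the column matroid of the matrix $(f_k(x))_{k,x}$. Thus a
$d$-element set $J\subseteq G$ is a basis of $M(L)$ when
\[
\det\big(f_k(j)\big)_{0\le k<d,\ j\in J}\ne0,
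\]
or equivalently when restriction $L\to\C^J$ is bijective. The second
description shows that $M(L)$ does not depend on the choice of the $f_k$, and
that it is invariant if $L$ is.

The \emph{tropicalization} of $L$ is the set of unions of supports of its
elements, and it equals $T_{M(L)}$. Indeed, the zero set of any $f\in L$ is a
flat, so its support is a union of cocircuits; and each hyperplane of $M(L)$ is
the zero set of some $f\in L$, so each cocircuit is a support. The
\emph{realizable} subrepresentations are therefore the matroids $M(L)$ with
$L\subseteq\C[G]$ a subrepresentation.

\section{The regular representation}

We start with items (1) and (2) of Theorem \ref{thm:main}.

\begin{proposition}
Every uniform matroid on $G$ is invariant. In ranks $1$ and $|G|-1$ there is no
other invariant matroid, and the uniform one is realizable.
\end{proposition}

\begin{proof}
Translation preserves cardinality, which gives the first claim. If $d=1$ or
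$d=|G|-1$, then $G$ is transitive on $d$-element subsets, so once one of them is
a basis they all are. The constant functions and the functions with sum zero
form subrepresentations of these two dimensions. Their matroids are invariant,
hence uniform.
\end{proof}

\subsection{Finite abelian groups}

Next is item (3). By a character we mean a homomorphism $G\to\C^\times$.

\begin{theorem}
If $G$ is abelian and nontrivial, then $U_{2,G}$ is realizable if and only if
$G$ is cyclic.
\end{theorem}

\begin{proof}
The translations commute and have finite order, so they are simultaneously
diagonalizable on any subrepresentation. A common eigenvector satisfies
$f(gx)=\chi(g)f(x)$ for a character $\chi$, so $f=f(1)\chi$. Thus the
two-dimensional subrepresentations are the spans of pairs of characters
$\chi,\chi\theta$ with $\theta\ne1$. The minor of such a pair at $\{g,h\}$ is
\[
\chi(g)\chi(h)\big(\theta(h)-\theta(g)\big),
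\]
so the matroid is uniform exactly when $\theta$ is injective. Finally, a finite
group embeds in $\C^\times$ if and only if it is cyclic.
\end{proof}

\subsection{Groups of prime order}

Let $p$ be a prime. Item (5) needs only the closure operator $\cl$ of a matroid.

\begin{theorem}\label{thm:ranktwo}
Every invariant matroid of rank two on $\Z_p$ is uniform.
\end{theorem}

\begin{proof}
Otherwise some pair is dependent, so $a+h\in\cl\{a\}$ for some $a$ and some
$h\ne0$. By translation, $x+h\in\cl\{x\}$ for every $x$. The flat $\cl\{0\}$
therefore contains $h,2h,3h,\ldots$, which exhaust $\Z_p$. So the rank is at
most one, a contradiction.
\end{proof}

For item (4), let $\zeta=e^{2\pi i/p}$. It is a root of the monic polynomial
$\Phi(x)=1+x+\cdots+x^{p-1}$, which is irreducible by Eisenstein's criterion
applied to $\Phi(x+1)$. So $\Z[\zeta]\cong\Z[x]/(\Phi)$, and since $\Phi(1)=p$
there is a ring homomorphism
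\begin{equation}\label{eq:red}
\Z[\zeta]\longrightarrow\F_p,\qquad \zeta\longmapsto1,
\end{equation}
which we call \emph{reduction}. We regard elements of $\C[\Z_p]$ as
$p$-periodic sequences $f(0),f(1),\ldots$, and we write $S$ for the shift
$(Sf)(j)=f(j+1)$ on sequences with values in any ring. The subrepresentations
of $\C[\Z_p]$ are its $S$-stable subspaces.

\begin{theorem}\label{thm:prime}
For each $1\le d\le p$ there is a $d$-dimensional subrepresentation of
$\C[\Z_p]$, and every such subrepresentation $L$ has $M(L)=U_{d,\Z_p}$.
\end{theorem}

\begin{proof}
The $p$ characters $j\mapsto\zeta^{ij}$ are eigenvectors of $S$ with distinct
eigenvalues, so any $d$ of them span a subrepresentation of dimension $d$.

Given $L$, let $P=x^d+c_{d-1}x^{d-1}+\cdots+c_0$ be the characteristic
polynomial of $S$ on $L$. Its roots are powers of $\zeta$ because $S^p=1$ on
$L$. So $P$ has coefficients in $\Z[\zeta]$ and reduces to $(x-1)^d$. By
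Cayley--Hamilton, every $f\in L$ satisfies $P(S)f=0$, that is,
\begin{equation}\label{eq:rec}
f(j+d)=-c_{d-1}f(j+d-1)-\cdots-c_0f(j)\qquad(j\ge0).
\end{equation}
Thus $f$ is determined by its first $d$ values, and as $\dim L=d$ these values
can be prescribed freely. For $0\le k<d$, define $f_k\in L$ by
\[
f_k(j)=j^k\quad\text{for }0\le j<d\qquad(\text{with }0^0=1).
\]

By \eqref{eq:rec}, all values of $f_k$ lie in $\Z[\zeta]$, and the reduced
sequence $\bar f_k$ satisfies the recurrence $(S-1)^d\bar f_k=0$. The sequence
$j\mapsto j^k$ satisfies it too, because $S-1$ lowers the degree of a
polynomial. The two sequences have the same first $d$ terms, so
\[
\bar f_k(j)=j^k\ \text{ in }\F_p\quad\text{for all }j\ge0.
\]
Consequently, for any $0\le j_1<\cdots<j_d<p$, the minor $\det(f_k(j_l))$
reduces to the Vandermonde determinant $\prod_{l<m}(j_m-j_l)$, which is nonzero
in $\F_p$. So every such minor is nonzero. Hence the $f_k$ are a basis of $L$
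and $M(L)$ is uniform.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:cheb}
Let $L_I$ be the span of the characters $j\mapsto\zeta^{ij}$ with $i\in I$. A
set $J$ with $|J|=|I|$ is a basis of $M(L_I)$ exactly when
$\det(\zeta^{ij})_{i\in I,\,j\in J}\ne0$. Every subrepresentation is some $L_I$,
so Theorem \ref{thm:prime} is equivalent to Chebotarev's theorem, which we have
therefore proved as well.
\end{remark}

\begin{remark}
The same proof yields the result on $\Z_{p^r}$ that \cite{GM} obtains
separately by adapting \cite{EI}. A primitive $p^r$-th root of unity $\zeta$ has
minimal polynomial $\Phi(x^{p^{r-1}})$, so \eqref{eq:red} still exists. Hence
any $d$ elements of $\Z_{p^r}$ that are distinct modulo $p$ form a basis of
$M(L)$, for every $d$-dimensional subrepresentation $L$. As the matrix
$(\zeta^{ij})$ is symmetric, its $(I,J)$ minor can vanish only if $I$ and $J$
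each contain two elements that are congruent modulo $p$.
\end{remark}

\subsection{The group of order seven}

We close with an illustration. The translates of $\{0,1,3\}$ in $\Z_7$ are the
lines of a Fano plane, which is thus an invariant matroid of rank three. So
Theorem \ref{thm:ranktwo} fails in higher rank, and item (4) cannot follow from
invariance of the matroid alone.

Let $L=L_{\{1,2,4\}}$ and $\alpha=\zeta+\zeta^2+\zeta^4$, so that
$\alpha^2+\alpha+2=0$ and $\alpha$ reduces to $3$. The recurrence
\eqref{eq:rec} reads
\[
f(j+3)=\alpha f(j+2)+(1+\alpha)f(j+1)+f(j),
\]
and it extends the first three columns below to the basis $f_0,f_1,f_2$:
\[
\begin{pmatrix}
1&1&1&2\alpha+2&\alpha-2&-\alpha-3&-2\alpha\\
0&1&2&3\alpha+1&-3&-2\alpha-3&2-\alpha\\
0&1&4&5\alpha+1&-5&-4\alpha-5&4-\alpha
\end{pmatrix}.
\]
Setting $\alpha=3$ in $\F_7$ turns column $j$ into $(1,j,j^2)$. For instance,
the minor on the Fano line $\{0,1,3\}$ is $2\alpha$, which reduces to
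$6=(1-0)(3-0)(3-1)$.

\end{document}
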